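\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Crit}{Crit}

\title{Exact DTM Persistence of Generic Samples in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
The persistence diagram of the distance to measure (DTM) is stable in the Wasserstein metric. For $n$ points in $\R^d$, the known way to compute it uses a higher-order Voronoi diagram with about $n^d$ faces, so it is usually replaced by an approximation. We show that this Voronoi diagram can be avoided. We construct a weighted \v Cech filtration whose diagram is exactly that of the DTM. For a sample of a generic bounded density, with fixed dimension and mass parameter, it has polylogarithmic expected size and yields the exact diagram in time $O(n)$, with probability tending to one. Without genericity, and for $k\ge C\log n$ neighbors, the diagram has $O(nk^{d/2-1})$ points in expectation. This bound is sharp, and it fails for worst-case point clouds.

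\tableofcontents

\section{Introduction}

A single outlier can change the persistence diagram of a union of balls completely. Chazal, Cohen-Steiner and M\'erigot \cite{CCM} proposed to replace the distance to a point cloud by the distance to measure. For a cloud $X$ of $n$ points and a mass parameter $m=k/n$, this function $d_X$ is the root mean square distance to the $k$ nearest points. The persistence diagram $D(X)$ of its sublevel sets satisfies
\begin{equation}\label{eq:stab}
d_b\big(D(X),D(X')\big)\le m^{-1/2}\,W_2(X,X'),
\end{equation}
where $d_b$ is the bottleneck distance and $W_2$ is the Wasserstein distance between the empirical measures. The statistical theory of this diagram is well developed \cite{CFL}.

The difficulty is to compute it. The sublevel sets of $d_X$ are unions of balls, with one ball for each cell of the order-$k$ Voronoi diagram \cite{GMM}. For a Poisson sample of $\R^d$, that diagram has about $k^{d-1}$ faces per point \cite{EN}, which amounts to $n^d$ when $m$ is fixed. Even in the plane, the optimal construction \cite{CCZ} then takes quadratic time.

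Much work has therefore gone into substitutes. The witnessed $k$-distance \cite{GMM} and the power distance of \cite{BCOS} approximate $d_X$ within a constant factor. Anai et al.\ \cite{Anai} introduced the DTM-filtrations and proved a version of \eqref{eq:stab} with additive bias terms. They also showed, for their exponent $p=1$, that no Lipschitz bound without such terms holds. Approximations within a factor $1+\eps$ are known for the function $d_X$ \cite{HK} and for the related multicover bifiltration \cite{Alonso}, and M\'erigot \cite{Merigot} proved lower bounds on the number of balls needed to approximate $d_X$ uniformly. Reani and Bobrowski \cite{RB} counted the critical points of a different function, the distance to the $k$-th nearest point. We know of no earlier method for computing $D(X)$ exactly, or for bounding its size, that improves on the order-$k$ Voronoi diagram.

\paragraph{Contributions.}
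We show that, for sampled data, the exact diagram is much cheaper than the Voronoi diagram.
\begin{itemize}
\item We give a deterministic algorithm which, from $X$ and $k$ alone, builds a weighted \v Cech filtration and a filtered simplicial complex whose diagram is exactly $D(X)$, in all degrees and on every input (Theorem \ref{thm:exact}). Their diagrams therefore satisfy \eqref{eq:stab}, with no bias.
\item For a sample of a generic bounded density and fixed $m$, the complex has polylogarithmic expected size, and $D(X)$ is obtained in time $O(n)$ with probability tending to one (Theorem \ref{thm:main}). This holds in every fixed dimension. Generic means that the conclusion holds for almost every $m$ and almost every exponential tilt of any given density. The time is near-linear for many singular measures too, such as a submanifold with uniform outliers.
\item For every bounded density and every $k\ge C\log n$, the expected size of $D(X)$ is $O(nk^{d/2-1})$, and the same bound holds for our complex up to a factor $\log n$. The uniform measure attains this order (Theorem \ref{thm:size}). The size is thus linear in the plane, and for fixed $m$ it is $n^{d/2}$ in place of $n^d$.
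\item Randomness is needed. Some point clouds have diagrams with at least $c\,nk^{d-1}$ points, up to logarithms when $d$ is odd (Proposition \ref{prop:worst}).
\end{itemize}
These are complexity results. The constants grow at least exponentially with $d$, those in Theorem \ref{thm:main} depend on the measure and on $m$, and the algorithm has not been implemented.

\paragraph{Origin of the methods.}
We smooth $d_X^2$ in the manner of Lasry and Lions \cite{LL}, using Minty's parametrization \cite{Minty}. The level sets and the cells that result are essentially Edelsbrunner's skin surfaces and mixed complex \cite{Skin}, whose Lipschitz length scale was used for meshing in \cite{CDES}. Subdivision guided by a gradient appears in \cite{PV}, and its cost is analysed by integration in \cite{BGT,CET}. Meshes were used to approximate persistence in \cite{HMOS}. The new ingredients are a choice of balls that makes the diagram exact, and a resampling argument, in the spirit of the Kac--Rice formula, which shows that the gradient is rarely small.

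\paragraph{Organisation of the paper.}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:model} is deterministic: it defines the filtration and proves that it is exact. Section \ref{sec:random} bounds its cost for random samples. Some auxiliary proofs and the worst-case example are in the appendices.

\section{Power distances and persistence diagrams}\label{sec:prelim}

The dimension $d\ge2$ is fixed. All measures and point clouds lie in $Q=[0,1]^d$, and we put $\Omega=[-2,2]^d$. We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, and $\omega_d$ for the volume of the unit ball. The letters $c,C$ denote positive constants that may change from line to line, and $\tO$ hides a fixed power of $\log n$. Running times refer to the real RAM with square roots. Homology has coefficients in a fixed field. A diagram collects the off-diagonal points of all degrees, and $|D|$ is their number, with multiplicity.

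\paragraph{Weighted \v Cech filtrations.}
For a finite set $Y\subset\R^d$ and $f\colon Y\to\R^+$, let
\[
V^t[Y,f]=\bigcup_{y\in Y}\{x:\ |x-y|^2+f(y)^2\le t^2\},\qquad t\ge0 .
\]
This is the weighted \v Cech filtration $V[Y,f]$ of \cite{BCOS,Anai}, with exponent $p=2$. If a closed convex set contains the centers of a family of balls, projection onto it is a deformation retraction of their union onto its intersection with that set. Restricting to such a set therefore preserves the diagram.

\paragraph{The distance to measure.}
For a probability measure $\mu$ and $m\in(0,1]$,
\[
d_{\mu,m}(x)^2=\min\Big\{\frac1m\int w(p)\,|x-p|^2\,d\mu(p):\ 0\le w\le1,\ \int w\,d\mu=m\Big\}.
\]
An admissible weight $w$ is optimal when it equals $1$ inside, and $0$ outside, the smallest closed ball centered at $x$ of mass at least $m$. The function $\psi_\mu(x)=\frac12(|x|^2-d_{\mu,m}(x)^2)$ is a maximum of affine functions \cite{CCM}. Its subdifferential $\partial\psi_\mu(x)\subset Q$ is the set of barycenters $\frac1m\int w(p)\,p\,d\mu(p)$ of the optimal weights.

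\paragraph{Point clouds.}
Let $X=(p_1,\dots,p_n)$, with $n\ge2$ and repetitions allowed, and let $1\le k\le n$. We write $d_X$ and $\psi_X$ for the functions above, taken for the empirical measure $\mu_X$ and the mass $k/n$. The distance $r(x)$ from $x$ to its $k$-th nearest point is $1$-Lipschitz.

The sublevel sets of $d_X$ form a weighted \v Cech filtration on the barycenters of the $k$-subsets with nonempty order-$k$ Voronoi cell \cite{GMM}. We call this filtration, together with its weighted alpha complex \cite{Union}, the \emph{full model}. Fix $a=a(d)\ge d+3$ such that it can be built in time $O(n^a)$, and put $A=a+d$.

\section{An exact weighted \v Cech filtration}\label{sec:model}

In this section $X$ and $k$ are arbitrary, and constants depend only on $d$.

\subsection{A smooth function with the same diagram}

Define
\[
g(y)=\max_{x\in\R^d}\Big\{\tfrac14d_X(x)^2-\tfrac12|x-y|^2\Big\}.
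\]

\begin{proposition}\label{prop:field}
Each $y\in\R^d$ can be written in exactly one way as $y=\frac12(x+b)$ with $b\in\partial\psi_X(x)$. We denote this pair by $x(y),b(y)$. The function $g$ is differentiable, and its gradient
\[
v(y)=x-y=y-b=\tfrac12(x-b)
\]
is $1$-Lipschitz. Moreover
\begin{equation}\label{eq:descent}
\langle y-b',v(y)\rangle\ge|v(y)|^2\qquad\text{for all }b'\in\partial\psi_X(y).
\end{equation}
\end{proposition}

\begin{proof}
The maximized expression is $-\frac14|x|^2-\frac12\psi_X(x)+\langle x,y\rangle-\frac12|y|^2$. It is strongly concave in $x$, and its maximizer is characterized by $2y-x\in\partial\psi_X(x)$. Uniqueness of the maximizer gives $\nabla g(y)=x-y$. For two such pairs, convexity of $\psi_X$ gives $\langle x_1-x_2,b_1-b_2\rangle\ge0$, which is equivalent to $|v_1-v_2|\le|y_1-y_2|$. The same inequality for the pairs $(x,b)$ and $(y,b')$ is \eqref{eq:descent}.
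\end{proof}

The \emph{type} of a point $x$ is the pair $\tau=(I,U)$, where $I=\{i:|x-p_i|<r(x)\}$ and $U=\{i:|x-p_i|=r(x)\}$. Thus $|I|<k\le|I|+|U|$. For any disjoint $I,U$ satisfying these inequalities, let $A_\tau$ be the affine space of points $x$ equidistant from the $p_u$, $u\in U$. For $x\in A_\tau$, let $B_\tau(x)$ be the open ball centered at $x$ whose radius is this common distance. The set of points of type $\tau$ is
\[
V_\tau=\{x\in A_\tau:\ p_i\in B_\tau(x)\text{ for }i\in I,\ \ p_j\notin\overline B_\tau(x)\text{ for }j\notin I\cup U\}.
\]
On $V_\tau$ we have $\partial\psi_X(x)=b_I+\Delta_\tau$, where
\[
b_I=\frac1k\sum_{i\in I}p_i,\qquad
\Delta_\tau=\Big\{\frac1k\sum_{u\in U}w_up_u:\ 0\le w_u\le1,\ \sum_{u\in U}w_u=k-|I|\Big\}.
\]
The polytope $\Delta_\tau$ lies in a translate of the orthogonal complement of the direction of $A_\tau$. Let $dx$ and $d\beta$ be the Lebesgue measures of $A_\tau$ and of this translate, with counting measure in dimension zero.

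By Proposition \ref{prop:field}, the \emph{cells} $\frac12(V_\tau+\Delta_\tau+b_I)$ partition $\R^d$. Every $y$ thus has \emph{coordinates} $(\tau,x,\beta)$, with $x\in V_\tau$ and $\beta\in\Delta_\tau$, in which
\begin{equation}\label{eq:coord}
y=\tfrac12(x+\beta+b_I),\qquad v(y)=\tfrac12(x-\beta-b_I),\qquad dy=2^{-d}\,dx\,d\beta .
\end{equation}
In particular, $v$ is an isometry on each cell. The quantity $|x-p_i|^2-r^2$ is affine in $(x,r^2-|x|^2)$, so the types that occur are sign vectors of an arrangement of $n$ hyperplanes in $\R^{d+1}$. There are therefore $O(n^{d+1})$ nonempty cells. It follows that $v$ has finitely many zeros, all in $Q$, and that
\begin{equation}\label{eq:N}
N(t):=t^{-d}\vol\{y\in\Omega:\ |v(y)|\le t\}\le Cn^{d+1}.
\end{equation}
The function $N$ will control the cost of our construction.

Consider the flow of $\dot y=-v(y)=b(y)-y$. It maps $\Omega$ into itself, since $b(y)\in Q$. A continuous function on $\R^d$ or on $\Omega$ is \emph{adapted} if it has compact sublevel sets, equals $g$ at the zeros of $v$, and strictly decreases along nonconstant orbits.

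\begin{lemma}\label{lem:flow}
Two adapted functions on the same domain have the same persistence diagram.
\end{lemma}

\begin{proof}
Call them $F_0$ and $F_1$, and let $t$ differ from the values of $g$ at the zeros of $v$. The sets $\{F_0\le t\}$ and $S^t=\{F_0\le t\}\cap\{F_1\le t\}$ are forward invariant. An orbit in $\{F_0\le t\}$ accumulates at a zero of $v$, where $F_1=F_0<t$. So it enters the open set $\{F_1<t\}$ and stays there. By compactness, the flow at some fixed time maps $\{F_0\le t\}$ into $S^t$. This map is a homotopy inverse of the inclusion $S^t\subset\{F_0\le t\}$. The same holds for $F_1$. The inclusions thus identify the two persistence modules at all but finitely many $t$.
\end{proof}

For a minimum of finitely many smooth functions, strict decrease holds as soon as $\langle\nabla T(y),v(y)\rangle>0$ whenever $v(y)\ne0$ and the function $T$ attains the minimum at $y$. By \eqref{eq:descent}, $\frac14d_X^2$ is therefore adapted. So is $g\ge\frac14d_X^2$. We call a zero of $v$ \emph{regular} if $v$ is an affine isometry near it.

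\begin{corollary}\label{cor:count}
The number of regular zeros is at most $2|D(X)|-1$, with equality if all zeros are regular.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:flow}, $g$ has $|D(X)|$ bars, exactly one of which is infinite. The number of bar endpoints at a given level is the total rank of the relative homology across that level. Since $g$ is proper and $C^{1,1}$, this homology is the direct sum of the critical groups at that level \cite[Chapter I]{Chang}. Near a regular zero, $g$ is a constant plus a nondegenerate quadratic form, which contributes rank one.
\end{proof}

\subsection{Definition}

Let $\eps\le1/(300\sqrt d)$ be a power of two, small enough in terms of $d$. Let $R$ be the largest power of two not exceeding $n^{-A-d-2}$, and put
\[
\delta=\eps R,\qquad \ell(y)=\eps\max\{R,|v(y)|\}.
\]

\paragraph{Step 1: subdivision.}
Starting from $\Omega$, split a cube into $2^d$ equal cubes whenever its side exceeds the value of $\ell$ at its center. The final cubes are the \emph{leaves}. The cube $\Omega$ is split, and $\ell$ is $\eps$-Lipschitz. Comparing a leaf with its parent shows that its side $h$ satisfies
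\begin{equation}\label{eq:leaf}
\ell(y)/3\le h\le2\ell(y)\qquad\text{for all $y$ in the leaf.}
\end{equation}

\paragraph{Step 2: test.}
For each leaf center $z$ with $|v(z)|\le R$, check that $v$ preserves the distances between the corners of the cube $C_z=z+[-2R,2R]^d$. If a check fails, we say that \emph{the test fails}, and we return the full model. Otherwise we use the following lemma, proved in Appendix \ref{app:model}.

\begin{lemma}\label{lem:test}
Suppose that the test succeeds. Then it determines all the zeros of $v$. Each zero $y_0$ is the origin of orthonormal coordinates in which
\[
g(y)=g(y_0)+\frac12\sum_{i=1}^de_iy_i^2\quad\text{on }\overline B(y_0,R),\qquad e_i=\pm1 .
\]
The set $\{y\in\Omega:|v(y)|\le R/2\}$ is the disjoint union of the balls $\overline B(y_0,R/2)$.
\end{lemma}

\paragraph{Step 3: sites.}
Start with the leaf centers. For each zero $y_0$, remove those in $B(y_0,R/2)$. Insert instead the points $z$ of this ball whose coordinates satisfy
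\begin{equation}\label{eq:grid}
z_i\in\delta\mathbb Z\ \text{ if }e_i=1,\qquad z_i\in\delta(\mathbb Z\setminus\{0\})\ \text{ if }e_i=-1 .
\end{equation}
Let $Z$ be the resulting set of \emph{sites}.

\paragraph{Step 4: paraboloids.}
Fix a $C^2$ piecewise polynomial function $\chi$, equal to $1$ on $B(0,1/4)$ and to $0$ outside $B(0,1/2)$. Let $j(y_0)$ be the number of negative signs $e_i$ at $y_0$, and put
\[
\tilde g(y)=g(y)-\frac54\delta^2\sum_{y_0}j(y_0)\,\chi\Big(\frac{y-y_0}R\Big).
\]
The correction has gradient $O(\eps\delta)$ and Hessian $O(\eps^2)$. For small $\eps$, we thus have $|\nabla\tilde g-v|\le\delta$, and $\nabla\tilde g$ is $\frac54$-Lipschitz. Finally, define
\[
T_z(y)=\tilde g(z)+\langle\nabla\tilde g(z),y-z\rangle+\tfrac34|y-z|^2,\qquad F=\min_{z\in Z}T_z .
\]

The sublevel sets of $F$ are unions of balls. The grid \eqref{eq:grid} prevents spurious critical points near $y_0$, and the correction in $\tilde g$ restores the exact critical value.

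\subsection{Exactness and size}

\begin{proposition}\label{prop:adapted}
If the test succeeds, then $F$ is adapted on $\Omega$.
\end{proposition}

\begin{proof}
Let $y\in\Omega$. By \eqref{eq:leaf}, the center of its leaf is within $\sqrt d\,\ell(y)$ of $y$. If this center was removed, move it towards $y_0$ by $2\sqrt d\,\delta$, stopping at $y_0$ if necessary, and round it to the grid. In both cases we find a site within $4\sqrt d\,\ell(y)$ of $y$. The Lipschitz bound on $\nabla\tilde g$ gives
\[
\tfrac18|y-z|^2\le T_z(y)-\tilde g(y)\le\tfrac{11}8|y-z|^2 .
\]
Hence every site $z$ with $T_z(y)=F(y)$ satisfies
\begin{equation}\label{eq:active}
|y-z|\le14\sqrt d\,\ell(y).
\end{equation}
Fix such a site.

Suppose first that $|v(y)|\ge R/8$. Then $\ell(y)\le8\eps|v(y)|$, and
\[
|\nabla T_z(y)-v(y)|\le\delta+\tfrac52|y-z|\le36\sqrt d\,\ell(y)<|v(y)| .
\]
So $\langle\nabla T_z(y),v(y)\rangle>0$.

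Suppose now that $|v(y)|<R/8$. By Lemma \ref{lem:test}, $y\in B(y_0,R/8)$ for a zero $y_0$, and \eqref{eq:active} gives $z\in B(y_0,R/4)$. For the sites in this ball,
\[
T_z(y)=g(y_0)-\tfrac54j(y_0)\delta^2+\sum_{e_i=1}\Big(\tfrac12y_i^2+\tfrac14(y_i-z_i)^2\Big)+\sum_{e_i=-1}\Big(-\tfrac12y_i^2+\tfrac54(y_i-z_i)^2\Big).
\]
Since $z$ minimizes this expression, each $z_i$ is a value allowed by \eqref{eq:grid} that is nearest to $y_i$. At $y=y_0$ this gives $F(y_0)=g(y_0)$.

It remains to bound $\langle\nabla T_z(y),v(y)\rangle$, where $v(y)=(e_iy_i)_i$. If $e_i=1$, then $|y_i-z_i|\le|y_i|$, so coordinate $i$ contributes
\[
y_i^2+\tfrac12y_i(y_i-z_i)\ge\tfrac12y_i^2 .
\]
If $e_i=-1$ and $y_i>0$, then $z_i\ge\delta$ and $y_i\le z_i+\delta/2\le\frac32z_i$. Thus $y_i-z_i\le y_i/3$, and coordinate $i$ contributes
\[
y_i^2-\tfrac52y_i(y_i-z_i)\ge\tfrac16y_i^2 .
\]
The case $y_i<0$ is symmetric, and $y_i=0$ contributes zero. The inner product is therefore positive unless $y=y_0$.
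\end{proof}

Let $S=\sum_tN(t)$, where $t$ runs over the $O(\log n)$ powers of two in $[R,8/\eps]$.

\begin{theorem}\label{thm:exact}
For every $X$ and $k$, the construction yields a weighted \v Cech filtration $V[Y,f]$ and a filtered simplicial complex $K(X)$, both with persistence diagram $D(X)$. If the test succeeds, then $|Y|$ and the number $|K(X)|$ of simplices are $O(S)$, and the running time is $O(nS)$. In all cases the size and the time are $O(n^a)$.
\end{theorem}

The running time rests on the next lemma, also proved in Appendix \ref{app:model}. For a cube $\sigma$ of center $z$ and side $h$, let $L(\sigma)$ be the number of data points within $C_0h$ of the sphere of center $x(z)$ and radius $r(x(z))$. Here $C_0$ is a large constant.

\begin{lemma}\label{lem:eval}
One evaluation of $g$ and $v$ takes time $O(n)$. All the evaluations in Steps 1 and 2 together take time $O\big(n+\sum_\sigma L(\sigma)\big)$, where $\sigma$ runs over the split cubes.
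\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
A split cube of side $h$ has $h>\delta$, and $|v|\le2h/\eps$ on it. Comparing volumes gives
\begin{equation}\label{eq:split}
\#\{\text{split cubes of side }h\}\le C\,N(2h/\eps).
\end{equation}
So the subdivision has $O(S)$ cubes, and Steps 1 and 2 take time $O(nS)$. By \eqref{eq:N} this is $O(n^a)$, which settles the case where the test fails. Suppose that it succeeds. A leaf contains at most one zero, and each zero adds $O(1)$ sites. Hence $|Z|=O(S)$.

The function $T_z$ is minimal at $c_z=z-\frac23\nabla\tilde g(z)$. These points are distinct, since $\frac23\cdot\frac54<1$. They lie in $\Omega$: we have $|c_z-y_0|\le R$ if $z\in B(y_0,R/2)$, and $c_z=\frac13z+\frac23b(z)$ for the other sites. An adapted function attains its minimum at a zero of $v$, so $T_z(c_z)\ge\min_\Omega F\ge0$. Put
\[
Y=\{\sqrt3\,c_z:z\in Z\},\qquad f(\sqrt3\,c_z)=2\sqrt{T_z(c_z)} .
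\]
Then $V^t[Y,f]=\sqrt3\,\{4F\le t^2\}$. The diagrams of $F$ and of $\frac14d_X^2$ are unchanged by restriction to $\Omega$, where they agree by Lemma \ref{lem:flow} and Proposition \ref{prop:adapted}. So $V[Y,f]$ has diagram $D(X)$.

Let $K(X)$ be the filtered nerve of the compact convex sets
\[
\{y\in\Omega:\ T_z(y)=F(y),\ 4T_z(y)\le t^2\},\qquad z\in Z .
\]
It has the same diagram, by the functorial nerve theorem \cite{Nerve}. By \eqref{eq:active}, the set indexed by $z$ lies within $28\sqrt d\,\ell(z)$ of $z$, and only sites within $O(\ell(z))$ of $z$ can attain $F$ in that region. The implied constant does not depend on $\eps$, so $\ell$ varies by at most a factor two on this neighborhood when $\eps$ is small. By \eqref{eq:leaf} it contains $O(1)$ leaf centers. It also contains $O(1)$ grid points, as these have spacing $\delta$ and occur only where $\ell=\delta$.

Each vertex of $K(X)$ therefore lies in $O(1)$ simplices. The nearby sites are found in time $O(\log n)$ in the subdivision tree. The simplices and their filtration values then come from quadratic programs of bounded size.
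\end{proof}

When the test succeeds, the proof gives the finer bound
\begin{equation}\label{eq:time}
O\Big(n+\sum_{\sigma\text{ split}}\big(L(\sigma)+\log n\big)\Big)
\end{equation}
on the running time.

\section{Random point clouds}\label{sec:random}

From now on $X$ consists of $n$ independent points of law $\mu$, and $k=\lceil mn\rceil$ with $m\in(0,1)$. The idea is the following. In \eqref{eq:coord}, the points strictly inside the ball can be moved freely within it without changing $\tau$, $x$ or $\beta$. Their sum fluctuates by about $\sqrt k$ radii in each of $d$ directions, so $v$ is unlikely to be very small.

\subsection{Spread measures}

\begin{definition}
Let $s\ge1$ be an integer, $\alpha\in(0,1]$ and $\varphi\ge1$. The measure $\mu$ is \emph{$(s,\alpha,\varphi)$-spread at mass $m$} if the following holds whenever $x\in\Omega$, $r\ge0$ and $\mu(\overline B(x,r))\ge m/2$: the $s$-fold convolution power of $m^{-1}\mu|_{B(x,r)}$ is at least $\alpha\lambda$, for some probability measure $\lambda$ with density at most $\varphi/m$.
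\end{definition}

A measure with density at most $\varphi$ is $(1,\frac12,2\varphi)$-spread at every mass. For fixed $m$, much less is needed. Call a measure \emph{diffusive} if one of its convolution powers has a nonzero absolutely continuous part. The next lemma is proved in Appendix \ref{app:random}.

\begin{lemma}\label{lem:spread}
Suppose that $\mu|_{B(x,r)}$ is diffusive whenever $x\in\Omega$ and $\mu(\overline B(x,r))\ge m/2$. Then $\mu$ is spread at mass $m$, for some $s,\alpha,\varphi$.
\end{lemma}

\begin{example}\label{ex:spread}
The lemma covers three usual models.
\begin{itemize}
\item[(a)] Any absolutely continuous measure, such as an arbitrary signal with additive noise that has a density.
\item[(b)] Any measure without atoms, mixed with a positive proportion of uniform outliers in $Q$. Indeed, a closed ball of positive mass meets $Q$ in more than one point, so its interior meets the interior of $Q$.
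\item[(c)] Any measure with a density on a connected real-analytic submanifold $M$ that lies in no hyperplane and no sphere. Spheres then have mass zero. The sum map $M^d\to\R^d$ is a submersion at some point, hence almost everywhere, so $\mu^{*d}$ is absolutely continuous.
\end{itemize}
\end{example}

\subsection{Size of the diagram}

In this subsection $m$ may depend on $n$, and constants depend only on $d,s,\alpha$ unless stated otherwise.

\begin{theorem}\label{thm:size}
Let $\mu$ be $(s,\alpha,\varphi)$-spread at mass $m$, and let $k\ge C\log n$. Then
\[
\E|D(X)|\le C\varphi\,nk^{d/2-1}\qquad\text{and}\qquad\E|K(X)|\le C\varphi\,nk^{d/2-1}\log n .
\]
If $\mu$ is uniform on $Q$ and $k\le cn$, then $\E|D(X)|\ge c\,nk^{d/2-1}$.

If $\mu$ has a density between two positive constants on $Q$, then $K(X)$ is built in expected time $\tO(nk^{(d-1)/2})$, with a factor depending on these constants.
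\end{theorem}

Put $\rho=\varphi\,nk^{d/2-1}$, which is within a factor two of $\varphi k^{d/2}/m$. Let $\cE$ be the event that
\begin{equation}\label{eq:vc}
|\mu_X(H)-\mu(H)|\le\frac{\mu(H)}4+\frac{C\log n}n,\qquad
\Big|\int_B(1,p)\,d(\mu_X-\mu)(p)\Big|\le C\sqrt{\frac{\log n}n}
\end{equation}
for all balls and spherical shells $H$ and all balls $B$, open or closed. For a suitable $C=C(d)$, the relative and absolute Vapnik--Chervonenkis inequalities \cite{BBL} give $\mathbb P(\cE)\ge1-n^{-A}$. The second bound is obtained by integrating the one for intersections of balls with coordinate half-spaces.

Let $\cT$ be the set of points whose coordinates $(\tau,x,\beta)$ satisfy
\[
x\in\Omega,\qquad\mu(\overline B_\tau(x))\ge m/2,\qquad\mu(B_\tau(x))\le2m,\qquad|I|\ge\alpha k/2 .
\]
Then $\cT\subset\Omega$. On $\cE$, the first condition implies the other three. Indeed, the closed ball contains at least $k$ points and the open ball contains fewer, which gives the two mass bounds. The spread condition then gives $\mu(B_\tau(x))\ge\alpha m$, hence the bound on $|I|$. Since $x=b+2v$, we conclude that
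\begin{equation}\label{eq:typical}
\{|v|\le1/2\}\subset\cT\qquad\text{on }\cE .
\end{equation}

A random set $W\subset\cT$ is \emph{shielded} if there is an index $i_0$ with the following property: whether a point with coordinates $(\tau,x,\beta)$ lies in $W$ is a measurable function of $\tau$, $x$, $\beta$ and the points $p_j$ with $j\in U\cup\{i_0\}$. The set $\cT$ itself is shielded. We need two lemmas, which are proved in Subsection \ref{sub:proofs}.

\begin{lemma}\label{lem:resample}
If $W$ is shielded and $t\ge R$, then
\[
\E\vol\{y\in W:|v(y)|\le t\}\le C\rho\,t^d\,\E\vol W .
\]
If $\mu$ is uniform and $k\le cn$, then $\E N(R/2)\ge c\,nk^{d/2-1}$.
\end{lemma}

\begin{lemma}\label{lem:fail}
The test fails with probability at most $C\rho\,n^{-A}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The quantities $N(t)$, $|D(X)|$, $|K(X)|$ and the running time are always $O(n^a)$. The outcomes where $\cE$ or the test fails thus contribute $O(\rho n^{-d})$ to their expectations, which is negligible.

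By \eqref{eq:typical} and Lemma \ref{lem:resample} with $W=\cT$, we have $\E N(t)\le C\rho$ for $R\le t\le1/2$. For larger $t$, $N(t)$ is bounded. Theorem \ref{thm:exact} now gives the bound on $\E|K(X)|$. When the test succeeds, Lemma \ref{lem:test} and Corollary \ref{cor:count} give
\[
N(R/2)=\omega_d\,\big(2|D(X)|-1\big).
\]
Both bounds on $\E|D(X)|$ follow.

Suppose finally that the density is bounded above and below. On $\cE$ we have $r\le Cm^{1/d}$ on $Q$. At the center of a split cube $\sigma$ of side $h$ we have $|x-b|\le2h/\eps$, so $r(x)\le C(h+m^{1/d})$. By \eqref{eq:vc},
\[
L(\sigma)\le C\big(nh^d+nh\,m^{1-1/d}+\log n\big).
\]
By \eqref{eq:split}, the expected number of such cubes is at most $C\min\{h^{-d},\rho\}$. Since $h\min\{h^{-d},\rho\}\le\rho^{1-1/d}$, each of the $O(\log n)$ values of $h$ contributes
\[
O\big(n+n(m\rho)^{1-1/d}+\rho\log n\big)=\tO(nk^{(d-1)/2})
\]
to the expectation of \eqref{eq:time}.
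\end{proof}

No such bound holds for arbitrary point clouds. The following example is constructed in Appendix \ref{app:random}.

\begin{proposition}\label{prop:worst}
Let $k$ be large enough in terms of $d$, and let $n\ge2^dk$. There is a cloud $X$ of $n$ points such that $|D(X)|\ge c\,nk^{d-1}$ if $d$ is even, and $|D(X)|\ge c\,nk^{d-1}(\log k)^{-d(d-1)}$ if $d$ is odd.
\end{proposition}

\subsection{Complexity when $m$ is fixed}

We now fix $\mu$ and $m$, and constants may depend on them. The uniform measure is costly because its DTM is constant on an open set. The next definition measures how flat a DTM is.

\begin{definition}
Let $\Crit(t)$ be the set of points $x$ at distance at most $t$ from $\partial\psi_\mu(x)$. The pair $(\mu,m)$ has \emph{critical dimension at most $\gamma$} if there is $\kappa$ such that, for all $t\in(0,1]$, the set $\Crit(t)$ is covered by $O(t^{-\gamma}\log^\kappa(e/t))$ balls of radius $t$.
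\end{definition}

One can always take $\gamma=d$. One can take $\gamma=0$ if $d_{\mu,m}^2$ is a $C^2$ Morse function, an assumption of the kind used for the bottleneck bootstrap in \cite{CFL}.

\begin{theorem}\label{thm:gamma}
Let $\mu$ be spread at mass $m$, with critical dimension at most $\gamma\in[0,d]$. Then $\E|K(X)|=\tO(n^{\gamma/2})$, and $K(X)$ is built in expected time $\tO(n^{1+\gamma/2})$. If $\mu$ has a bounded density, the expected time is $O(n)$ for $\gamma<1$, and $\tO(n^{(1+\gamma)/2})$ for $\gamma\ge1$.
\end{theorem}

\begin{proof}
As before, we may ignore the outcomes where $\cE$ or the test fails. Put $\zeta=C\sqrt{\log n/n}$, with $C$ large, and assume that $n$ is large.

We first show that $\psi_X-\psi_\mu$ is $\zeta$-Lipschitz on $\cE$. Let $x$ be a point where both functions are differentiable. Choose optimal weights $w$ for $\mu_X$ and $w'$ for $\mu$, each a convex combination of the indicators of an open ball centered at $x$ and of the corresponding closed ball. One of the two weights dominates the other, so \eqref{eq:vc} gives
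\[
\int|w-w'|\,d\mu=\Big|\int w\,d\mu-m\Big|=O\big(\sqrt{\log n/n}\big).
\]
Using \eqref{eq:vc} again, the two barycenters, which are the two gradients, differ by at most $\zeta$. This proves the claim. It follows that $\partial\psi_X(x)\subset\partial\psi_\mu(x)+\overline B(0,\zeta)$ for every $x$.

If $\zeta\le t\le1/3$ and $|v(y)|\le t$, then $x(y)\in\Crit(3t)$ and $|y-x(y)|\le t$. Hence
\begin{equation}\label{eq:coarse}
N(t)\le C\,t^{-\gamma}\log^\kappa(e/t)\qquad\text{on }\cE,\text{ for }\zeta\le t\le1/3 .
\end{equation}

For smaller $t$, let $\bar b=m^{-1}\int_{B_\tau(x)}p\,d\mu(p)$, and consider the shielded set
\[
W=\{y\in\cT:\ |x-\beta-\bar b|\le3\zeta\}.
\]
On $\cE$ we have $|b_I-\bar b|\le\zeta$, so $\{|v|\le\zeta\}\subset W\subset\{|v|\le2\zeta\}$. By \eqref{eq:coarse}, $\E\vol W=\tO(\zeta^{d-\gamma})$. Since $\rho=O(n^{d/2})$, Lemma \ref{lem:resample} gives
\begin{equation}\label{eq:fine}
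\E N(t)=\tO(n^{\gamma/2})\qquad\text{for }R\le t<\zeta .
\end{equation}
Thus $\E S=\tO(n^{\gamma/2})$, and Theorem \ref{thm:exact} gives the first two claims.

If the density is bounded, then on $\cE$ a cube of side $h$ has $L(\sigma)\le C(nh+\log n)$. By \eqref{eq:split} and \eqref{eq:time}, the running time is at most a constant times
\begin{equation}\label{eq:three}
n+n\sum_{t\ge\zeta}tN(t)+(n\zeta+\log n)\,S .
\end{equation}
By \eqref{eq:coarse}, the middle term is $O(n)$ if $\gamma<1$, and $\tO(n^{(1+\gamma)/2})$ otherwise. The last term has expectation $\tO(n^{(1+\gamma)/2})$.
\end{proof}

We now show that $\gamma=0$ is the generic case. No smoothness is needed for this. Consider the condition
\begin{itemize}
\item[$(*)$] spheres have $\mu$-mass zero, and the restriction of $\mu$ to each open ball of positive mass is diffusive.
\end{itemize}
It holds in Example \ref{ex:spread}(a) and (c), and in (b) if the signal gives mass zero to spheres. For $\theta\in\R^d$, let $\mu_\theta$ be the probability measure proportional to $e^{\langle\theta,p\rangle}d\mu(p)$. Under $(*)$, each $\mu_\theta$ is spread at every mass, by Lemma \ref{lem:spread}.

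\begin{proposition}\label{prop:generic}
Under $(*)$, the pair $(\mu_\theta,m)$ has critical dimension zero for Lebesgue-almost every $(\theta,m)\in\R^d\times(0,1)$.
\end{proposition}

\begin{proof}
Write $\mu_\theta/m=e^{\langle\xi,(1,p)\rangle}\mu$. The map $(\theta,m)\mapsto\xi$ is a diffeomorphism onto an open subset of $\R^{d+1}$. It suffices to treat the $\xi$ in a closed ball $\Xi$ of this subset. For a ball $B\subset\R^d$, put
\[
\Lambda_B(\xi)=\int_Be^{\langle\xi,(1,p)\rangle}\,d\mu(p).
\]
Let $t\le1$, and let $x\in\Crit(t)$ for the parameter $\xi$. Then $x\in\Omega$. Since spheres have mass zero, some ball $B=B(x,r)$ with $r\le3\sqrt d$ satisfies
\begin{equation}\label{eq:witness}
\nabla\Lambda_B(\xi)=(1,b),\qquad|b-x|\le t .
\end{equation}
In particular $\mu(B)\ge c_0$, for a constant $c_0>0$ depending on $\Xi$.

Let $\mathcal B$ be the family of balls with center in $\Omega$, radius at most $3\sqrt d$ and mass at least $c_0$. Integrals over $B$ depend continuously on $B$, so this family is compact and its radii are bounded below. No $\mu|_B$ with $B\in\mathcal B$ is carried by a hyperplane, since it is diffusive. By compactness, the functions $\Lambda_B$ are uniformly strongly convex on $\Xi$.

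Balls have VC-dimension $d+1$. Haussler's packing theorem \cite{Haussler} bounds $t$-separated families of VC-dimension $V$ by $O(t^{-V})$, in $L^1$ of any finite measure. So there are $O(t^{-d-1})$ balls $B_i\in\mathcal B$ such that each $B\in\mathcal B$ has $(\mu+\vol)(B\triangle B_i)\le t$ for some $i$. The center $x_i$ of $B_i$ is then within $Ct$ of the center $x$ of $B$, and \eqref{eq:witness} implies
\begin{equation}\label{eq:net}
|\nabla\Lambda_{B_i}(\xi)-(1,x_i)|\le Ct .
\end{equation}
Let $M(\xi,t)$ be the number of indices satisfying \eqref{eq:net}. Then $\Crit(t)$ is covered by $CM(\xi,t)$ balls of radius $t$.

For each $i$, strong convexity shows that the set of $\xi\in\Xi$ satisfying \eqref{eq:net} has diameter $O(t)$, hence volume $O(t^{d+1})$. Thus $\int_\Xi M(\xi,t)\,d\xi\le C$ for all $t$. It follows that $\sum_{j\ge1}j^{-2}M(\xi,2^{-j})$ is finite for almost every $\xi$, which gives the claim with $\kappa=2$.
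\end{proof}

\begin{theorem}\label{thm:main}
Let $\mu$ satisfy $(*)$. For almost every $(\theta,m)$, the following holds for an $n$-sample $X$ of $\mu_\theta$. The expected size of $K(X)$ is bounded by a power of $\log n$. With probability tending to one, the exact diagram $D(X)$ is computed, in all degrees, in time $\tO(n)$. If $\mu$ has a bounded density, this time is $O(n)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:generic}, Theorem \ref{thm:gamma} applies with $\gamma=0$, and $\E S=\tO(1)$. With probability tending to one, $\cE$ holds, the test succeeds, and $S\le\E S\cdot\log n$. The complex then has polylogarithmic size, so matrix reduction finds its diagram in polylogarithmic time. It is built in time $O(nS)=\tO(n)$. For a bounded density, every term of \eqref{eq:three} is $O(n)$ on this event.
\end{proof}

The same proof applies, without any tilt, to every spread measure of critical dimension zero.

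\subsection{Proof of Lemmas \ref{lem:resample} and \ref{lem:fail}}\label{sub:proofs}

We use the following case of a theorem of Bobkov and Chistyakov \cite[Theorem 1]{BC}: a sum of $j$ independent random vectors in $\R^d$, each with density at most $M$, has density at most $(e/j)^{d/2}M$.

\begin{proof}[Proof of Lemma \ref{lem:resample}]
By \eqref{eq:coord},
\[
\vol\{y\in W:|v|\le t\}=2^{-d}\sum_\tau\int_{A_\tau}\int_{\Delta_\tau}
\mathbf 1_W(\tau,x,\beta)\;\mathbf 1\{x\in V_\tau\}\;\mathbf 1\{|x-\beta-b_I|\le2t\}\,d\beta\,dx ,
\]
where $\mathbf 1_W$ is the membership rule of $W$, including the conditions that define $\cT$. The same formula without the last factor gives $\vol W$.

Fix $\tau$, put $I'=I\setminus\{i_0\}$, and condition on the points $p_j$ with $j\notin I'$. This fixes $A_\tau$, $\Delta_\tau$ and $\mathbf 1_W$. By Fubini's theorem we may also fix $x$ and $\beta$. Put $B=B_\tau(x)$. The only part of the event $\{x\in V_\tau\}$ that is still random is that $p_i\in B$ for all $i\in I'$. Given this event, these points are independent, with law $\mu_B=\mu|_B/\mu(B)$. It is thus enough to prove, under this law and for every $u\in\R^d$, that
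\begin{equation}\label{eq:small}
\mathbb P\Big(\Big|\sum_{i\in I'}p_i-u\Big|\le2kt\Big)\le C\rho\,t^d .
\end{equation}

The definition of $\cT$ gives $|I'|\ge\alpha k/2-1$ and $\mu_B^{*s}\ge2^{-s}\alpha\lambda$, where $\lambda$ has density at most $\varphi/m$. Group the points in blocks of $s$, leaving fewer than $s$ aside. The sum of each block can be drawn from $\lambda$ with probability $2^{-s}\alpha$, and from another law otherwise. By Chernoff's bound, at least $ck$ blocks use $\lambda$, except with probability $e^{-ck}$. Given such a choice of blocks, the total sum has density at most $Ck^{-d/2}\varphi/m$. So the probability in \eqref{eq:small} is at most
\[
C(kt)^dk^{-d/2}\varphi/m+e^{-ck}\le C\rho\,t^d+e^{-ck}.
\]
When $k\ge C\log n$, we have $e^{-ck}\le R^d\le t^d$. This proves the first claim.

Now let $\mu$ be uniform. Let $W$ be the set of points such that
\[
B_\tau(x)\subset Q,\qquad m/2\le\vol B_\tau(x)\le2m,\qquad|U|\le d+1 .
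\]
Condition as above, with $I'=I$, and let $r$ be the radius of $B$. The inequality $|v|\le R/2$ reads
\[
\Big|\sum_{i\in I}\frac{p_i-x}r+\sum_{u\in U}w_u\frac{p_u-x}r\Big|\le\frac{kR}r .
\]
The second sum is fixed and has norm at most $d+1$, and $kR/r\le1$. The first is a sum of between $k-d-1$ and $k$ independent uniform points of the unit ball. By the local limit theorem for bounded densities, its density is at least $ck^{-d/2}$ on $\overline B(0,d+2)$. The conditional probability is therefore at least $cR^dk^{d/2}/m$, and
\[
\E N(R/2)\ge c\,nk^{d/2-1}\,\E\vol W .
\]

It remains to bound $\E\vol W$ from below. Almost surely no sphere contains $d+2$ data points. Let $y\in[\frac13,\frac23]^d$. On $\cE$, and for small $m$, we have $r(y)<1/9$. By \eqref{eq:descent}, $|x(y)-y|\le r(y)$, so $B_\tau(x)\subset B(y,3r(y))\subset Q$. The volume bounds hold because $y\in\cT$. Thus $\vol W\ge3^{-d}$ almost surely on $\cE$.
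\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fail}]
Put $\eta=3\sqrt d\,R$. Let $W_0$ be the set of points of $\cT$ for which $\beta$ is within $2\eta$ of the boundary of $\Delta_\tau$, taken in the affine space that carries $d\beta$. For $1\le i\le n$, let $W_i$ be the set of points of $\cT$ for which $i\notin U$ and $x$ is within $2\eta$ of
\[
\{x'\in A_\tau:\ |x'-p_i|=|x'-p_u|\text{ for }u\in U\}.
\]
These sets are shielded. For a nonempty cell, the displayed set is empty or a hyperplane of $A_\tau$. Moreover $x\in\Omega$, and $\Delta_\tau$ is a convex set of bounded diameter. Each cell thus contributes $O(R)$ to $\vol W_i$, so $\vol W_i\le Cn^{d+1}R$ for $0\le i\le n$. If $y\in\cT$ lies in none of these sets, then $\overline B(y,\eta)$ is contained in the cell of $y$.

Suppose that $\cE$ holds and that the check at $z$ fails. Then $C_z$ is not contained in one cell. Every $y\in B(z,R)$ has $|v(y)|\le2R$, lies in $\cT$ by \eqref{eq:typical}, and satisfies $C_z\subset\overline B(y,\eta)$. So $B(z,R)$ is covered by the sets $\{y\in W_i:|v(y)|\le2R\}$. Taking expected volumes and using Lemma \ref{lem:resample}, we get
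\[
\omega_dR^d\;\mathbb P(\cE\text{ holds and the test fails})\le C\rho\,R^d\,n^{d+2}R .
\]
Since $R\le n^{-A-d-2}$ and $\mathbb P(\cE)\ge1-n^{-A}$, the lemma follows.
\end{proof}

\section{Conclusion}

The order-$k$ Voronoi diagram describes the function $d_X$ completely, but for sampled data only a small part of it affects persistence. A gradient flow and a finite list of critical values determine the diagram, and a weighted \v Cech filtration with few balls can reproduce both. In fixed dimension, exact Wasserstein stability is therefore compatible with linear running time on generic samples.

Three questions remain open. For flat measures, our construction time exceeds the size bound by a factor of about $\sqrt k$, and we do not know whether this is necessary. We also do not know whether the bound $O(n^{d/2})$, for fixed $m$, holds for measures that are not spread. Finally, a practical algorithm would need much smaller constants, ideally governed by the intrinsic dimension of the data.

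\appendix

\section{Supplementary results for Section \ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Suppose that the check at $z$ succeeds. Composing $v$ with an isometry gives a $1$-Lipschitz map $u$ that fixes the corners $q$ of $C_z$. For $y\in C_z$, we have $|u(y)-q|^2-|y-q|^2\le0$ at every corner. This expression is affine in $q$, so the inequality also holds at $q=y$. Hence $u(y)=y$, and $v$ is an affine isometry on $C_z$.

Its linear part is orthogonal, and it is symmetric because $v$ is a gradient. So it is diagonal with entries $\pm1$ in an orthonormal basis. The zero $y_0$ of this affine map satisfies $|y_0-z|=|v(z)|\le R$, so $\overline B(y_0,R)\subset C_z$. This gives the formula for $g$, and shows that no other zero is within $R$ of $y_0$.

Finally, let $y\in\Omega$ satisfy $|v(y)|\le R/2$. By \eqref{eq:leaf}, the center $z$ of its leaf is within $\sqrt d\,\delta\le R/2$ of $y$. So $z$ was checked, $y\in C_z$, and $|y-y_0|=|v(y)|\le R/2$.
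\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eval}]
The value $\psi_X(x)$ is the mean of the $k$ largest numbers $\langle x,p_i\rangle-\frac12|p_i|^2$. Hence $x(y)$ and $g(y)$ are obtained by minimizing
\[
\tfrac12|x|^2-2\langle x,y\rangle+u+\frac1k\sum_{i=1}^n\max\big\{0,\ \langle x,p_i\rangle-\tfrac12|p_i|^2-u\big\}
\]
over $(x,u)\in\R^{d+1}$. The minimizing $x$ is unique, and one minimizer has $u=\frac12(|x|^2-r(x)^2)$. The objective is a convex quadratic plus $n$ hinge functions, in a fixed number of variables. Such a function is minimized in time $O(n)$ by Megiddo's multidimensional search \cite{Megiddo}. Equivalently, the dual problem is a separable convex quadratic program with $d+1$ linking equations, which is solved in linear time in \cite{MT}.

The map $y\mapsto x(y)$ is $2$-Lipschitz, so the signed distance $|p_i-x(y)|-r(x(y))$ is $4$-Lipschitz in $y$. With each cube $\sigma$, store the list of the $L(\sigma)$ points near its sphere. For the points deeper inside, store only their number, their sum and the sum of their squared norms.

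Let $y$ be within $C_0h/4$ of the center of $\sigma$. At the minimizer above, the affine function inside each unlisted hinge has a known strict sign. We may replace that hinge by the affine function or by zero. This changes neither the objective near the minimizer nor, by convexity, its minimum. So $g(y)$, $x(y)$ and $r(x(y))$ are found in time $O(L(\sigma))$, the last by selection.

For large $C_0$, this covers the centers of the children of $\sigma$. It also covers the corners used to test them, since $R=\delta/\eps\le h/\eps$. Finally, the list of each child is contained in that of $\sigma$, because $C_0h/2+\sqrt d\,h\le C_0h$.
\end{proof}

\section{Supplementary results for Section \ref{sec:random}}\label{app:random}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
It suffices to treat radii at most $3\sqrt d$, since $Q\subset\overline B(x,3\sqrt d)$ for $x\in\Omega$. The pairs $(x,r)\in\Omega\times[0,3\sqrt d]$ with $\mu(\overline B(x,r))\ge m/2$ form a compact set. An increasing limit of singular measures is singular, so each such pair has a strictly smaller concentric ball $B'$ on which $\mu$ is diffusive. This ball lies in $B(x',r')$ for all nearby pairs. Hence finitely many balls $B'$ suffice. For each of them, a convolution power of $\mu|_{B'}$ dominates a nonzero measure with bounded density. Higher powers keep this property, so a common exponent can be chosen.
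\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:worst}]
We first build a cloud whose DTM is almost flat on a ball. By Tchakaloff's theorem \cite{Tchakaloff}, there are $J=O(\nu^{d-1})$ unit vectors $\theta_j$, with positive weights $w_j$ of sum one, that reproduce the spherical mean of every polynomial of degree at most $\nu$. We may assume that this rule is invariant under $\theta\mapsto-\theta$. On the ray through $\theta_j$, put a point at each distance $s\le2$ for which $kw_js^d$ is a positive integer. There are at most $2^dk$ points.

Let $B$ be an open or closed ball of center $x$ and radius $r$, with $|x|\le1/10$ and $1/2\le r\le3/2$. Its radial function is
\[
\varrho(\theta)=t+\sqrt{q+t^2},\qquad t=\langle x,\theta\rangle,\quad q=r^2-|x|^2 .
\]
Comparing a sum with an integral on each ray gives
\[
\sum_{p\in B}(1,p)=k\sum_jw_j\Phi(\theta_j)+O(J),\qquad\Phi(\theta)=\Big(\varrho^d,\ \tfrac d{d+1}\varrho^{d+1}\theta\Big).
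\]
The spherical mean of $\Phi$ is $r^d(1,x)$.

If $d$ is even, the odd powers of the square root cancel in $\Phi(\theta)+\Phi(-\theta)$, which is a polynomial of degree at most $d+2$. With $\nu=d+2$, the rule is then exact for $\Phi$. If $d$ is odd, expand in powers of $t$. The radius of convergence is at least $\sqrt q>2/5$, while $|t|\le1/10$. So the error of the rule is at most $1/k$ for some $\nu=O(\log k)$. In both cases,
\[
\sum_{p\in B}(1,p)=kr^d(1,x)+O(J).
\]
Hence $r(x)=1+O(J/k)$ for $|x|\le1/10$, and every $b\in\partial\psi_X(x)$ satisfies $|b-x|\le t_0:=CJ/k$.

By \eqref{eq:descent}, $v$ maps $B(0,1/20)$ into $\overline B(0,t_0)$. It preserves volume on each cell. So some $u$ with $|u|\le t_0$ has at least $(20t_0)^{-d}$ preimages in $B(0,1/20)$ that are interior to cells. For large $k$, they satisfy $|x(y)|<1/10$.

There are at least $ck$ data points in $B(0,1/4)$. Translate them by a common vector, of norm $O(t_0)$, so that their sum increases by $2ku$. They stay strictly inside every ball $B(x,r(x))$ with $|x|\le1/10$. The types of these points $x$ do not change, and $b_I$ increases by $2u$. By \eqref{eq:coord}, each preimage $y$ gives a regular zero $y+u$ for the new cloud.

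Take $\lfloor n/(2^dk)\rfloor$ distant copies of this cloud, put the remaining points far away, and rescale into $Q$. There are at least $c\,(n/k)(k/J)^d$ regular zeros. Corollary \ref{cor:count} completes the proof.
\end{proof}

\end{document}
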